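\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\wt}{\widetilde}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sym}{\operatorname{Sym}}
\numberwithin{equation}{section}

\begin{document}
\title{The multivariate Krawtchouk polynomials and the classification of unitary matrices with polynomial duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The matrix elements of a rotation on oscillator states are a weight times a polynomial, both in the row label and in the column label. The unitary matrices indexed by subsets of $\mathbb{N}_0^d$ that have this property are studied, with no recurrence relation or difference equation assumed. Unless the index set lies on a cubic hypersurface, the weight is shown to be a product of multinomial, negative multinomial and Poisson distributions, and all the matrices are determined. On the simplex $|x|\leqslant N$ with $N\geqslant 3$, they are the rotation matrix elements multiplied by a unitary operator in the commutant of an $\mathfrak{su}(2)$ algebra. For $d\geqslant 2$, this family is strictly larger than the one that gives the Krawtchouk polynomials of Griffiths. A necessary and sufficient condition on the weight is obtained for every finite index set. Examples show that neither the condition on cubics nor the integer lattice can be dispensed with.
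\end{abstract}

\section{Introduction}
The aim of this paper is to turn the oscillator interpretation of the multivariate Krawtchouk polynomials into a classification. Genest, Vinet and Zhedanov \cite{GVZ} showed that the matrix elements of a generic rotation $R\in SO(d+1)$ on the oscillator states of energy $N$ factor in two ways,
\begin{equation}\label{two}
U_{x,n}=W_x\,P_n(x)=\wt W_n\,\wt P_x(n).
\end{equation}
Here $W$ and $\wt W$ are the column and the row of $U$ labelled by $0$, and $P_n$, $\wt P_x$ are polynomials in $d$ variables of total degrees $|n|$, $|x|$. We ask which unitary matrices have this duality property.

The $P_n$ of \cite{GVZ} are the polynomials that Griffiths \cite{Griffiths} attached to the multinomial distribution. Their duality is visible in the hypergeometric formula of Mizukawa and Tanaka \cite{MT}. It has been treated with Lie algebras in \cite{IT,Iliev} and with probabilistic tools in \cite{DG}. Matrices of the form \eqref{two} also come from the groups $SO(d,1)$ and $E(d)$, which lead to the multivariate Meixner and Charlier polynomials \cite{IlievM,Meixner,Charlier}.

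In one variable the converse problem is classical. Eagleson \cite{Eagleson} characterized the Krawtchouk, Meixner and Charlier polynomials by their self-duality, and Leonard \cite{Leonard} treated arbitrary grids. Duality then gives a three-term difference equation at once. In several variables it gives much less: a point $x$ may be coupled to every $y$ with $\bigl||x|-|y|\bigr|\leqslant 1$, and the number of such points grows with $|x|$. The multivariate approaches known to us therefore prescribe the shape of the operators. Iliev and Xu \cite{IX} classified, under mild assumptions, the operators $\sum A_{ij}\Delta_i\nabla_j+\sum B_i\Delta_i$ that have orthogonal polynomials as eigenfunctions. The product weights found below are those of their case of linear eigenvalues. The higher rank Leonard pairs of \cite{IT}, studied further in \cite{CZ}, have nearest-neighbour actions by definition.

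No such assumption is made here. In brief, the results are the following.
\begin{itemize}
\item For the weight $w=|W|^2$, duality forces the ratios $q_i(x)=(x_i+1)w(x+e_i)/w(x)$ to have degree at most two and their sum to have degree at most one. On a finite lower set this condition is also sufficient (Theorem~\ref{T1}).
\item If no cubic vanishes on the support, finite or not, then $w$ is a product of multinomial, negative multinomial and Poisson distributions (Theorem~\ref{T2}). The matrix is a tensor product of Krawtchouk, Meixner and Charlier matrices, multiplied by an intertwiner of two explicit raising operators (Theorem~\ref{T3}).
\item On the simplex with $N\geqslant3$, the solutions are parametrized by a rotation and $N$ arbitrary unitary matrices $T_1,\dots,T_N$. The polynomials of \cite{GVZ} correspond to $T_j=\Sym^jT_1$, and no solution outside this case obeys nearest-neighbour recurrence relations (Theorems~\ref{T4} and~\ref{T5}).
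\end{itemize}
Thus the oscillator and the rotation can be recovered from \eqref{two}, and the factorization of \cite{GVZ} is extended to the largest family on the simplex for which it holds.

Section 2 fixes the definitions. In Section 3, duality is converted into equations of Pearson type, which are solved in Section 4. The matrices are determined in Section 5 and are made explicit on the simplex in Section 6. Section 7 shows that the hypotheses are needed, and Section 8 concludes. The results quoted from the literature, other than those of Section 2.1, are stated in the Appendix.

\section{Oscillator states and the duality property}
This section recalls the result of \cite{GVZ}, defines the duality property and derives its first consequence.

For $x\in\mathbb{N}_0^d$, we call $|x|=x_1+\dots+x_d$ the \emph{level} of $x$ and write $x!=\prod x_i!$ and $\binom{x}{\alpha}=\prod\binom{x_i}{\alpha_i}$. The unit vectors are $e_i$, and $\Delta_if(x)=f(x+e_i)-f(x)$. The simplex $\{x:|x|\leqslant N\}$ is denoted by $\Sigma_N$. For $X\subset\mathbb{N}_0^d$, the space $\Pi_k(X)$ consists of the restrictions to $X$ of the complex polynomials of total degree at most $k$. We say that $X$ is a \emph{lower set} if $x\in X$ and $0\leqslant\alpha\leqslant x$ (componentwise) imply $\alpha\in X$.

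\subsection{The matrix elements of a rotation}
Let $a_i$, $a_i^\dagger$, $i=0,\dots,d$, be the operators of $d+1$ independent oscillators. The space $\mathcal V_N$ of states with $N$ quanta has the orthonormal basis $\ket{x}$, $x\in\Sigma_N$, with occupation numbers $x_0=N-|x|,x_1,\dots,x_d$. For $R\in U(d+1)$, let $\cU(R)$ be the unitary operator that fixes the vacuum and satisfies $\cU(R)a_j^\dagger\,\cU(R)^\dagger=\sum_iR_{ij}a_i^\dagger$.

Suppose that row $0$ and column $0$ of $R$ have no zero entry. By \cite{GVZ}, one has $\bra{x}\cU(R)\ket{n}=W_xP_n(x)$, where
\begin{gather}
W_x=\sqrt{\frac{N!}{x_0!\,x!}}\;\prod_{i=0}^dR_{i0}^{x_i},\nonumber\\
\prod_{i=0}^d\Bigl(1+\sum_{j=1}^d\frac{R_{ij}}{R_{i0}}z_j\Bigr)^{x_i}=\sum_{n\in\Sigma_N}\sqrt{\frac{N!}{n_0!\,n!}}\;P_n(x)\,z^n.\label{gen}
\end{gather}
That paper takes $R$ real and singles out the last oscillator, but its calculation applies to unitary $R$ without change. The degree of $P_n$ is $|n|$. Since the transpose of $\cU(R)$ is $\cU(R^T)$, both factorizations \eqref{two} hold.

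\subsection{The duality property}
Let $X$ and $Y$ be arbitrary subsets of $\mathbb{N}_0^d$ that contain $0$. Let $U=(U_{x,n})_{x\in X,\,n\in Y}$ have orthonormal rows and orthonormal columns. Assume that $W_x=U_{x,0}$ and $\wt W_n=U_{0,n}$ never vanish, and define the functions $P_n$, $\wt P_x$ by \eqref{two}. We say that $U$ has the \emph{duality property} if, for every $k\geqslant0$,
\begin{equation}\label{dual}
\operatorname{span}\{P_n:|n|\leqslant k\}=\Pi_k(X),\qquad
\operatorname{span}\{\wt P_x:|x|\leqslant k\}=\Pi_k(Y).
\end{equation}
Multiplying rows and columns by phases does not affect \eqref{dual}, so we always normalize $W_x>0$ and $\wt W_n>0$. The probability distributions $w=W^2$ and $\wt w=\wt W^2$ are the \emph{weight} and the \emph{dual weight}. The $P_n$ are orthonormal for $\langle f,g\rangle=\sum_xw(x)\overline{f(x)}g(x)$. In particular, $w$ has finite moments of all orders.

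\subsection{The supports}
The function $\binom{x}{\alpha}$ vanishes unless $x\geqslant\alpha$, and it equals $1$ at $x=\alpha$. By triangularity, the restriction map
\begin{equation}\label{restr}
\Pi_k(X)\longrightarrow\{\text{functions on }X\cap\Sigma_k\}
\end{equation}
is onto. Under \eqref{dual} this gives $\#(X\cap\Sigma_k)\leqslant\dim\Pi_k(X)=\#(Y\cap\Sigma_k)$. The reverse inequality holds by symmetry. Hence $X$ and $Y$ have equally many points on each level, and \eqref{restr} is bijective.

If $\alpha\notin X$, then $\binom{x}{\alpha}$ vanishes on $X\cap\Sigma_{|\alpha|}$, and therefore on all of $X$. So \emph{$X$ is a lower set}, and so is $Y$.

On any lower set $X$, the functions $\binom{x}{\alpha}$ with $\alpha\in X\cap\Sigma_k$ form a basis of $\Pi_k(X)$. For lower sets $X$ and $Y$, the same count then shows that \eqref{dual} is equivalent to the bounds $\deg P_n\leqslant|n|$ and $\deg\wt P_x\leqslant|x|$.

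\section{Pearson equations for the weight}
Here the duality property is translated into a condition on $w$ alone. We put $w=0$ outside $X$ and set
\begin{equation}\label{q}
q_i(x)=(x_i+1)\,\frac{w(x+e_i)}{w(x)},\qquad x\in X.
\end{equation}
In Sections 3.1--3.4, $U$ is assumed to have the duality property.

\subsection{The level and degree operators}
A matrix indexed by $X\times X$ is said to have \emph{step} $j$ if its $(x,y)$ entry vanishes unless $|x|=|y|+j$. The levels are finite sets. Hence the sums of such matrices whose steps are bounded below form an algebra, which acts on all functions on $X$ by finite sums. Let
\[
(Af)(x)=|x|f(x),\qquad (Sf)(x)=\sum_{i=1}^dx_if(x-e_i).
\]
The operator $S$ has step $1$, so $[A,S]=S$. Let $\delta_\alpha$ be the indicator function of $\alpha\in X$. Summing over the increasing lattice paths from $\alpha$ to $x$ gives
\begin{equation}\label{pascal}
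(e^S\delta_\alpha)(x)=\binom{x}{\alpha}.
\end{equation}

Since $|n|\wt P_x(n)$ belongs to $\Pi_{|x|+1}(Y)$, one has $|n|U_{x,n}=\sum_yM_{x,y}U_{y,n}$ with $M_{x,y}=0$ for $|y|>|x|+1$. The rows of $U$ are orthonormal, so $M_{x,y}=\sum_n|n|U_{x,n}\overline{U_{y,n}}$ and $M$ is Hermitian. Writing $W$ also for multiplication by $W_x$, we find that $L=W^{-1}MW$ satisfies
\begin{equation}\label{L}
LP_n=|n|P_n,\qquad L=D+H+E,
\end{equation}
where $D$, $H$, $E$ have steps $-1$, $0$, $1$. The operators $D$ and $E$ are adjoint to each other on finitely supported functions. Nothing is known at this point about which of their entries vanish.

\subsection{A lowering relation}
The operator $L-k$ maps $\Pi_k(X)$ into $\Pi_{k-1}(X)$. By \eqref{pascal}, $e^{-S}Le^S-A$ therefore has only negative steps. By \eqref{L}, it has no step below $-1$, and its part of step $-1$ is $D$. Thus
\begin{equation}\label{split}
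L=e^S(A+D)e^{-S}.
\end{equation}
This is a form of the split decomposition used for tridiagonal pairs \cite{ITT}. Let $B=e^SAe^{-S}=A-S$. Conjugating the identity $[A,A+D]=A-(A+D)$ by $e^S$ yields
\begin{equation}\label{BL}
[B,L]=B-L.
\end{equation}
Applied to $P_m$, this reads $(L-|m|+1)(BP_m-|m|P_m)=0$. Since $BP_m$ is a polynomial, it follows that
\begin{equation}\label{lower}
BP_m-|m|P_m\in\operatorname{span}\{P_n:|n|=|m|-1\}.
\end{equation}
If $f\in\Pi_k(X)$ and $|m|\geqslant k+2$, one also has $\langle AP_m,f\rangle=\langle P_m,Af\rangle=0$. As $S=A-B$, we obtain
\begin{equation}\label{Sorth}
\langle SP_m,f\rangle=0\qquad\text{for } f\in\Pi_k(X),\quad |m|\geqslant k+2.
\end{equation}

\subsection{Decay of the weight}
To use \eqref{Sorth} when $X$ is infinite, we show that $\pi_k=\sum_{|x|=k}w(x)$ decays exponentially. The parts of steps $1$ and $2$ of \eqref{split} are
\[
E=-S+\tfrac12[S,[S,D]],\qquad 0=[S,[S,[S,D]]].
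\]
Hence $E$ commutes with $S$. The constant function is $1=e^S\delta_0$, so $u=E1=e^SE\delta_0$ is a linear form in $x$, by \eqref{pascal}.

Let $\mu=\sum_kk\pi_k$. The function $|x|-\mu$ is an orthogonal polynomial of degree one. Applying $[L,A]=D-E$ to $1$ thus gives $D1=u+|x|-\mu$. Adjointness gives
\[
\sum_{|x|=k}w(x)(D1)(x)=\sum_{|x|=k+1}w(x)\overline{u(x)}.
\]
The numbers $s_k=-\sum_{|x|=k}w(x)\operatorname{Re}u(x)$ therefore satisfy
\[
s_k-s_{k+1}=(k-\mu)\pi_k,\qquad |s_k|\leqslant Ck\pi_k,
\]
for some $C\geqslant1$. In particular $s_k\to0$. For $k\geqslant2\mu$, it follows that $s_k\geqslant0$ and
\[
s_k\geqslant s_k-s_{k+1}\geqslant k\pi_k/2\geqslant s_k/(2C).
\]
So $s_k$ decays geometrically, and so does $\pi_k$.

\subsection{The Pearson equations}
The formal adjoint of $S$ is
\begin{equation}\label{Sstar}
(S^*f)(x)=\sum_iq_i(x)f(x+e_i)=\Bigl(\sum_iq_i(x)\Bigr)f(x)+\sum_iq_i(x)\Delta_if(x).
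\end{equation}
For polynomials $p$ and $f$, one has $\langle Sp,f\rangle=\sum_xw(x)\overline{p(x)}(S^*f)(x)$, with absolute convergence.

Let $f\in\Pi_k(X)$. By \eqref{Sorth}, there is a $g\in\Pi_{k+1}(X)$ such that $\langle SP_m,f\rangle=\langle P_m,g\rangle$ for all $m$. All the moments of $\nu=w\,(S^*f-g)$ then vanish. By Section 3.3 and \eqref{q}, the series $\sum_x\nu(x)z^x$ converges in a polydisc of radius greater than $1$. All its derivatives vanish at $(1,\dots,1)$, so $\nu=0$.

Hence $S^*$ maps $\Pi_k(X)$ into $\Pi_{k+1}(X)$. Taking $f=1$ and $f=x_i$ in \eqref{Sstar}, we arrive at
\begin{equation}\label{pearson}
q_1+\dots+q_d\in\Pi_1(X),\qquad q_i\in\Pi_2(X),\quad i=1,\dots,d.
\end{equation}
The passage from \eqref{lower} to \eqref{pearson} parallels the link between structure relations and the Pearson equation in one variable \cite{GMS}.

\subsection{The converse for finite supports}
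Let now $w$ be a positive probability distribution on a finite lower set $X$, and assume \eqref{pearson}. Let $\mathcal H_k$ be the orthogonal complement of $\Pi_{k-1}(X)$ in $\Pi_k(X)$. Define $L$ as the self-adjoint operator equal to $k$ on $\mathcal H_k$.

By \eqref{Sstar}, $S^*$ raises the degree by at most one, so $S\mathcal H_k\perp\Pi_{k-2}(X)$. Also $A\mathcal H_k\subset\mathcal H_{k-1}+\mathcal H_k+\mathcal H_{k+1}$. By \eqref{pascal}, $B-k$ maps $\Pi_k(X)$ into $\Pi_{k-1}(X)$. Together these facts give $(B-k)\mathcal H_k\subset\mathcal H_{k-1}$, which is \eqref{BL}.

Thus $L'=e^{-S}Le^S$ obeys $[A,L'-A]=-(L'-A)$, which says that $L'-A$ has step $-1$. So $L$ has no step below $-1$. Being self-adjoint, it has no step above $1$ either. Each of $A$ and $L$ therefore changes the eigenvalue of the other by at most one.

Decompose the space of functions into mutually orthogonal subspaces that are invariant and irreducible under $A$ and $L$. The bijectivity of \eqref{restr} means that the spectral projector for $A\leqslant k$ maps the spectral subspace $L\leqslant k$ bijectively onto the spectral subspace $A\leqslant k$. This remains true in each summand, so $A$ and $L$ have the same spectrum there. By irreducibility, this spectrum is a string of consecutive integers.

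The theorem of Ito and Terwilliger stated in the Appendix now gives, on each summand, an invertible $\Gamma$ with $\Gamma A=L\Gamma$ and $\Gamma L=A\Gamma$. The operator $\Gamma^*\Gamma$ commutes with $A$ and $L$, so it is a scalar and $\Gamma$ can be taken unitary. Denote the direct sum of these maps by $\Gamma$ as well, and put
\[
U_{x,n}=\frac{\langle\delta_x,\Gamma\delta_n\rangle}{\sqrt{w(x)w(n)}}.
\]
Both $\Gamma$ and $\Gamma^{-1}$ map the functions supported on level $k$ onto $\mathcal H_k$. Up to phases, $U$ therefore has the duality property with $\wt w=w$. We have proved the following.

\begin{theorem}\label{T1}
If $U$ has the duality property, then $X$ is a lower set and the weight satisfies \eqref{pearson}. Conversely, every positive probability distribution on a finite lower set that satisfies \eqref{pearson} is the weight of a matrix with the duality property.
\end{theorem}

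\section{Calculation of the weight}
Let $U$ have the duality property. We solve \eqref{pearson} under the assumption that no nonzero polynomial of degree at most $3$ vanishes on $X$. By Section 2.3, this is equivalent to $\Sigma_3\subset X$, and also to $\Sigma_3\subset Y$.

\subsection{Compatibility relations}
The $q_i$ are now well-defined real polynomials of degree at most $2$. They satisfy $q_i(0)>0$, and their sum has degree at most $1$. For $x\in X$ one has
\begin{equation}\label{comp}
q_i(x)\,q_j(x+e_i)=q_j(x)\,q_i(x+e_j).
\end{equation}
Indeed, for $i\neq j$ the left side equals the symmetric expression $(x_i+1)(x_j+1)w(x+e_i+e_j)/w(x)$. This is true even when $x+e_i\notin X$, because $q_i(x)$ and $w(x+e_i+e_j)$ then both vanish. Subtracting $q_iq_j$ gives
\begin{equation}\label{comp2}
q_i\,\Delta_iq_j=q_j\,\Delta_jq_i.
\end{equation}
Both sides have degree at most $3$. Hence \eqref{comp2} and \eqref{comp} are identities between polynomials.

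If $q_i$ and $q_j$ are proportional, \eqref{comp2} gives $\Delta_iq_k=\Delta_jq_k$ for every $k$. Each $q_k$ is then invariant under translation by $e_i-e_j$, so that
\begin{equation}\label{merge}
q_i\propto q_j\quad\Longrightarrow\quad\text{every $q_k$ depends on $x_i$ and $x_j$ only through $x_i+x_j$.}
\end{equation}

\subsection{Vanishing of the quadratic terms}
We show by induction on $d$ that polynomials with the properties listed in Section 4.1 have degree at most $1$. This is clear for $d=1$.

If $q_i=cq_j$ with $i\neq j$, then $c>0$. By \eqref{merge}, one can replace $x_i,x_j$ by the single variable $x_i+x_j$, and $q_i,q_j$ by $q_i+q_j=(1+c)q_j$. The properties are preserved and the induction hypothesis applies. So assume that no two of the $q_i$ are proportional. All factorizations below are over $\mathbb C$.

\emph{Step 1. Every irreducible factor $p$ of $q_i$ involves $x_i$.} The argument is of the kind used for the Ore--Sato theorem on hypergeometric terms \cite{AP}. Suppose that $p$ involves $x_j$ but not $x_i$. The polynomials $p_r(x)=p(x+re_j)$, $r\in\mathbb Z$, are pairwise non-proportional and invariant under translation by $e_i$. So $p_r$ has the same multiplicity in $q_j(x)$ as in $q_j(x+e_i)$. By \eqref{comp}, it has the same multiplicity in $q_i(x)$ as in $q_i(x+e_j)$. The latter is the multiplicity of $p_{r-1}$ in $q_i$. Hence all the $p_r$ divide $q_i$, which is impossible.

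\emph{Step 2. If $\deg q_i=2$ and $q_i$ involves $x_j$ with $j\neq i$, then $q_i$ and $q_j$ have a common linear factor.} By \eqref{comp2}, $q_i$ divides the nonzero polynomial $q_j\Delta_jq_i$. Since $\deg\Delta_jq_i\leqslant1$, the polynomials $q_i$ and $q_j$ have a common factor. It is linear because they are not proportional.

\emph{Step 3. If $\deg q_i=2$, then $q_i$ contains the monomial $x_i^2$.} Either Step 2 applies or $q_i$ depends on $x_i$ alone. In both cases $q_i$ is a product of two linear factors, and each of them involves $x_i$ by Step 1.

\emph{Step 4. If $\deg q_i=2$, there are an index $j\neq i$ and a linear factor $\ell$ of $q_i$ such that $q_j\propto\ell(x)\,\ell(x+e_i)$.} The monomial $x_i^2$ cancels in $\sum_kq_k$, so it occurs in some $q_j$ with $j\neq i$. Step 2, applied to $q_j$, gives $q_i=\ell m_i$ and $q_j=\ell m_j$, where $m_i$ and $m_j$ are non-proportional and of degree one. By \eqref{comp2}, $m_i\Delta_iq_j=m_j\Delta_jq_i$. Hence $m_j$ divides
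\[
\Delta_iq_j=(\Delta_i\ell)\,m_j+\ell(x+e_i)\,\Delta_im_j.
\]
The constant $\Delta_im_j$ is nonzero because $q_j$ contains $x_i^2$. So $m_j\propto\ell(x+e_i)$.

Suppose now that some $q_i$ has degree $2$. Apply Step 4 to $i$, and then to the resulting $j$. This gives an index $k\neq j$ such that $q_j=f(y)$ and $q_k=g(y)$, where $f$ and $g$ are quadratic polynomials in one variable and $y=\sum_rh_rx_r$ is the homogeneous part of $\ell$. By Step 1, $h_j\neq0$. Relation \eqref{comp} becomes
\[
f(y)\,g(y+h_j)=g(y)\,f(y+h_k).
\]
The coefficient of $y^3$ gives $h_j=h_k$. The rational function $f/g$ is then periodic, and hence constant. This contradicts the assumption that $q_j$ and $q_k$ are not proportional, and the induction is complete.

\subsection{The product form}
Partition $\{1,\dots,d\}$ into blocks, putting $i$ and $j$ together when $q_i\propto q_j$. The $\Delta_iq_j$ are now constants. By \eqref{comp2}, they vanish when $i$ and $j$ lie in different blocks. Let $x_I$ denote the variables of a block $I$. With \eqref{merge}, one finds
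\[
q_i(x)=c_i\,(1+\sigma_I|x_I|),\qquad i\in I,
\]
where $c_i>0$ and $\sigma_I\in\mathbb R$.

For $x\in X$, one has $q_i(x)\geqslant0$, with equality exactly when $x+e_i\notin X$. Following the $i$th axis from the origin, one sees that a negative $\sigma_I$ must equal $-1/N_I$ for some positive integer $N_I$. By induction on the level, $X$ is the set defined by $|x_I|\leqslant N_I$ for the blocks with $\sigma_I<0$, and \eqref{q} gives
\begin{equation}\label{classical}
w(x)=w(0)\,\frac{c^x}{x!}\,\prod_I\;\prod_{r=0}^{|x_I|-1}(1+r\sigma_I).
\end{equation}
For $\sigma_I>0$, summability requires $\sigma_I\sum_{i\in I}c_i<1$. The factor of a block is multinomial, Poisson or negative multinomial according as $\sigma_I$ is negative, zero or positive. The same reasoning applies to the transpose of $U$.

\begin{theorem}\label{T2}
Let $U$ have the duality property, and suppose that no nonzero polynomial of degree at most $3$ vanishes on $X$. Then $X$ and $Y$ are products of simplices and orthants. Each of $w$ and $\wt w$ is a product of multinomial, negative multinomial and Poisson distributions.
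\end{theorem}

Conversely, every distribution \eqref{classical} is the weight of a matrix with the duality property. One takes a tensor product of the Krawtchouk, Meixner and Charlier matrices recalled in the Appendix.

\section{Determination of the matrix elements}
We next find all the matrices with a given weight once one of them is known. For a positive distribution $w=W^2$ on a lower set, let $J_w=WSW^{-1}$. On the standard basis of $\ell^2$, this raising operator acts by
\begin{equation}\label{J}
J_w\ket{x}=\sum_i\sqrt{(x_i+1)\,q_i(x)}\;\ket{x+e_i}.
\end{equation}
By \eqref{pascal}, the space $W\Pi_k$ is spanned by the vectors $e^{J_w}\ket{\alpha}$ with $|\alpha|\leqslant k$. Its elements that vanish below level $k$ are the $e^{J_w}v$ with $v$ supported on level $k$.

Let $G$ have the duality property, with weight $w$ on $X$ and dual weight $w'=(W')^2$ on $Y'$. Let $U$ have the duality property with the same weight $w$ and dual weight $\wt w$ on $Y$. Consider the unitary map $T=G^\dagger U$ from $\ell^2(Y)$ to $\ell^2(Y')$.

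The columns of level $k$ of $U$ and of $G$ span the same space, namely the orthogonal complement of $W\Pi_{k-1}(X)$ in $W\Pi_k(X)$. So $T$ preserves the levels, and $T\ket0=\ket0$. Moreover $TU^\dagger\ket x=G^\dagger\ket x$, and the spaces $\Pi_k$ are closed under complex conjugation. The second half of \eqref{dual} thus gives
\begin{equation}\label{Tflag}
T\,\wt W=W',\qquad T\bigl(\wt W\,\Pi_k(Y)\bigr)=W'\,\Pi_k(Y').
\end{equation}
For $v$ on level $k$, it follows that $Te^{J_{\wt w}}v=e^{J_{w'}}v'$ for some $v'$ on level $k$. Comparing the levels $k$ and $k+1$ gives $v'=Tv$ and $TJ_{\wt w}v=J_{w'}Tv$.

Conversely, let $\wt w$ be a positive probability distribution on a lower set $Y$. Let $T$ be unitary and level-preserving, with $T\ket0=\ket0$ and $TJ_{\wt w}=J_{w'}T$. Then $Te^{J_{\wt w}}=e^{J_{w'}}T$. This gives the second relation in \eqref{Tflag}. It also gives the first, because $T\wt W$ is a positive multiple of $W'$ and both have norm one. So $GT$ has row $0$ equal to $\wt W$ and satisfies the second half of \eqref{dual}. Since $T$ preserves the levels and fixes $\ket0$, the matrix $GT$ has column $0$ equal to $W$ and satisfies the first half.

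\begin{theorem}\label{T3}
Let $G$ have the duality property, with weight $w$ and dual weight $w'$. The matrices with the duality property that have weight $w$ and dual weight $\wt w$ are exactly the products $GT$, where $T$ is unitary, preserves the levels, fixes $\ket0$ and satisfies $TJ_{\wt w}=J_{w'}T$. Under the hypothesis of Theorem~\ref{T2}, $G$ can be taken to be a tensor product of Krawtchouk, Meixner and Charlier matrices.
\end{theorem}

\section{The simplex and the rotation group}
The preceding results are now applied to the setting of \cite{GVZ}. Throughout this section, $X=\Sigma_N$ with $N\geqslant3$, and $d\geqslant2$.

\subsection{The general solution}
Let $U$ have the duality property. By Section 2.3, $Y=\Sigma_N$. A distribution \eqref{classical} with support $\Sigma_N$ has a single block. So $w$ and $\wt w$ are multinomial, with probabilities $(p_0,\dots,p_d)$ and $(\wt p_0,\dots,\wt p_d)$. Since $w(0)=U_{0,0}^2=\wt w(0)$, one has $p_0=\wt p_0$.

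There is therefore an $R\in O(d+1)$ with $R_{i0}=\sqrt{p_i}$ and $R_{0j}=\sqrt{\wt p_j}$. To construct it, take a rotation with cosine $\sqrt{p_0}$ in the $(0,1)$ plane and multiply it on both sides by suitable orthogonal matrices that fix $e_0$. The matrix $G=\cU(R)$ has the same two weights as $U$, and \eqref{J} becomes
\[
J_{\wt w}=\frac1{R_{00}}\sum_{j=1}^dR_{0j}\,a_j^\dagger a_0 .
\]
Let $\cP\subset\mathbb C^{d+1}$ be the plane spanned by $e_0$ and $R^Te_0$. The operators $J_{\wt w}$ and $J_{\wt w}^\dagger$ generate the (complexified) $\mathfrak{su}(2)$ algebra of the two oscillator modes in $\cP$. Sorting the states by the number $j$ of quanta in the other $d-1$ modes gives
\begin{equation}\label{decomp}
\mathcal V_N=\bigoplus_{j=0}^N\Sym^{N-j}\cP\otimes\Sym^j\cP^\perp .
\end{equation}
The algebra acts on the first factors, which are irreducible and pairwise inequivalent.

A unitary operator that commutes with $J_{\wt w}$ also commutes with $J_{\wt w}^\dagger$. By Schur's lemma, it acts on the second factors only. Conversely, any operator that acts on the second factors commutes with $J_{\wt w}$ and with $a_0^\dagger a_0$, so it preserves the levels. The state $\ket0$ lies in the summand $j=0$. Theorem~\ref{T3} now yields the following.

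\begin{theorem}\label{T4}
For $N\geqslant3$, the matrices with the duality property and $X=\Sigma_N$ are exactly
\begin{equation}\label{main}
U_{x,n}=\bra{x}\,\cU(R)\,T\,\ket{n},\qquad T=\bigoplus_{j=0}^N1\otimes T_j .
\end{equation}
Here $R\in O(d+1)$ has positive entries in row $0$ and column $0$, $T_0=1$, and $T_j$ is an arbitrary unitary operator on $\Sym^j\cP^\perp$ for $1\leqslant j\leqslant N$.
\end{theorem}

The matrix $T_j$ has size $\binom{j+d-2}{d-2}$, and $U$ is real exactly when all the $T_j$ are real.

\subsection{The Griffiths polynomials as special cases}
Let $U$ be as in \eqref{main}, and let $F_n$ be the homogeneous part of degree $|n|$ of $P_n$. Consider the following properties.
\begin{enumerate}
\item[(a)] $T_j=\Sym^jT_1$ for all $j$.
\item[(b)] $U$ is the matrix of $\cU(R')$ for some $R'\in U(d+1)$.
\item[(c)] Each $F_n$ is proportional to $F_{e_1}^{n_1}\cdots F_{e_d}^{n_d}$.
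\item[(d)] Each $x_iP_n$ is a linear combination of $P_n$, the $P_{n\pm e_j}$ and the $P_{n+e_j-e_k}$.
\end{enumerate}
Let $Q\in U(d+1)$ be the identity on $\cP$ and $T_1$ on $\cP^\perp$. Then $\cU(Q)=\bigoplus_j1\otimes\Sym^jT_1$, so (a) implies (b) with $R'=RQ$. Property (b) implies (d) because $\cU(R')^\dagger a_i^\dagger a_i\,\cU(R')$ is a combination of the $a_j^\dagger a_k$.

Property (b) also implies (c). Indeed, the logarithm of the left side of \eqref{gen} is affine in $x$ and has no constant term in $z$. The terms of degree $|n|$ in the coefficient of $z^n$ therefore come from $\exp\sum_j\lambda_j(x)z_j$, where
\[
\lambda_j(x)=\sum_{i=1}^d\Bigl(\frac{R'_{ij}}{R'_{i0}}-\frac{R'_{0j}}{R'_{00}}\Bigr)x_i .
\]
So under (b), $F_n$ is a nonzero multiple of $\lambda^n$. The forms $\lambda_j$ are independent by \eqref{dual}.

It remains to derive (a) from (c) and from (d). Write $U=\cU(R')T'$ with $R'=RQ$ and $T'=\cU(Q)^\dagger T$. The operator $T'$ is the identity on the levels $0$ and $1$, and it fixes $\wt W$. Since $\wt W$ has no zero entry, (a) holds as soon as $T'$ is diagonal. The form $F_n$ is the image of $T'\ket n$ under a linear map that sends each $\ket m$ to a nonzero multiple of $\lambda^m$. So $T'$ is diagonal exactly when $F_n\propto\lambda^n$ for all $n$. Since $F_{e_j}\propto\lambda_j$, this shows that (c) implies (a).

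Assume (d) and let $|n|<N$. The $d$ independent forms $x_iF_n$ lie in the span of the $d$ forms $F_{n+e_j}$. The two spans thus coincide, and $F_n$ divides every $F_{n+e_j}$. Suppose that $F_n\propto\lambda^n$ on level $k$, where $1\leqslant k<N$, and let $|m|=k+1$. If $m$ has two nonzero entries $m_i$ and $m_j$, then $F_m$ is divisible by $\lambda^{m-e_i}$ and by $\lambda^{m-e_j}$, so $F_m\propto\lambda^m$. If $m=(k+1)e_j$, then $\lambda_j^k$ divides $F_m$, so $T'\ket m$ is a combination of the states $\ket{ke_j+e_i}$. Those with $i\neq j$ have just been shown to be eigenvectors of $T'$. By unitarity, $T'\ket m\propto\ket m$. By induction, $T'$ is diagonal.

\begin{theorem}\label{T5}
For the matrices of Theorem~\ref{T4}, the properties (a)--(d) are equivalent.
\end{theorem}

When $U$ is real, $R'=RQ$ is orthogonal. Up to signs, the rotation matrix elements of \cite{GVZ} are thus characterized by duality together with the factorization (c) of the leading terms.

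\subsection{The bivariate case}
For $d=2$, each $T_j$ is a phase $\varepsilon_j$. Up to signs, $R$ is a product $R_{(12)}(\phi)R_{(01)}(\theta)R_{(12)}(\chi)$ of plane rotations, and $\cP^\perp$ is spanned by $R_{(12)}(\chi)^Te_2$. Let $K^M_{k,l}(\theta)$ be the matrix element of a plane rotation between the two-mode states with occupations $(M-k,k)$ and $(M-l,l)$. It is a weighted univariate Krawtchouk polynomial \cite[Section 8]{GVZ}. Up to signs of rows and columns, \eqref{main} reads
\begin{equation}\label{biv}
U_{x,n}=\sum_{j=0}^{\min(|x|,|n|)}\varepsilon_j\;K^{|x|}_{x_2,\,j}(\phi)\;K^{N-j}_{|x|-j,\,|n|-j}(\theta)\;K^{|n|}_{j,\,n_2}(\chi).
\end{equation}
For given weights there are $2^N$ real solutions. Only the two with $\varepsilon_j=(\pm1)^j$ come from $O(3)$. Triple products of this type with a geometric coefficient appear in \cite{GVZ} and \cite{lambda}. In \eqref{biv}, the phases $\varepsilon_1,\dots,\varepsilon_N$ are arbitrary.

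\section{Necessity of the hypotheses}
It is natural to ask whether Theorem~\ref{T2} holds for every support, or on arbitrary grids as in Leonard's theorem. The examples of this section answer both questions in the negative.

\subsection{The simplex with $N=2$}
Let $d\geqslant2$ and $0<p<1$. Let $(\mu_{ij})$ be a symmetric $d\times d$ matrix with positive entries of total sum $1$ and with row sums $\mu_i$. On $\Sigma_2$, put
\[
w(0)=(1-p)^2,\qquad w(e_i)=2p(1-p)\mu_i,\qquad w(e_i+e_j)=(2-\delta_{ij})\,p^2\mu_{ij}.
\]
With $t=p/(1-p)$, one finds $q_i(0)=2t\mu_i$ and $q_i(e_j)=t\mu_{ij}/\mu_j$. Hence $\sum_iq_i=t(2-|x|)$. Every function on $\Sigma_2$ has degree at most $2$, so Theorem~\ref{T1} provides a matrix with the duality property and weight $w$. This weight is multinomial only if $\mu_{ij}=\mu_i\mu_j$. The degree $3$ in Theorem~\ref{T2} and the bound $N\geqslant3$ in Theorem~\ref{T4} therefore cannot be lowered.

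\subsection{Supports with many levels}
Take a finite connected simple graph with at least one edge. For each vertex $v$ and each edge $e$ at $v$, introduce two variables $x_{v,e}^{\pm}$. Put $\xi_{v,e}=x^+_{v,e}-x^-_{v,e}$, and let $\ell_v$ be the sum of all the variables at $v$. On the lower set defined by $\ell_v\leqslant1$ for all $v$, let
\[
w(x)\propto\prod_{e=\{v,v'\}}(1+\rho\,\xi_{v,e}\,\xi_{v',e}),\qquad 0<\rho<1 .
\]
Then $q^\pm_{v,e}=(1-\ell_v)(1\pm\rho\,\xi_{v',e})$, and \eqref{pearson} holds. These $q^\pm_{v,e}$ are not affine on the support, and $w$ does not factor over any partition of the variables. The highest level is the number of vertices. So indecomposable solutions outside \eqref{classical} exist with arbitrarily many levels.

\subsection{Other grids}
Let $d=2$ and $\hat\jmath=a_2^\dagger a_2$. Choose a positive function $\alpha$ and a real function $\beta$, and consider on $\mathcal V_N$ the commuting operators
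\[
A=N-a_0^\dagger a_0,\qquad Z=\beta(\hat\jmath)+a_2^\dagger\,\alpha(\hat\jmath)\,a_1+a_1^\dagger\,\alpha(\hat\jmath)\,a_2 .
\]
On the eigenspace $A=k$, the operator $Z$ is a Jacobi matrix of size $k+1$ with off-diagonal entries $\alpha(j)\sqrt{(j+1)(k-j)}$. The joint spectrum is thus simple, and it has $k+1$ points on the line $A=k$. A polynomial of degree $k\leqslant N$ that vanishes on this grid is divisible successively by $A-k,A-k+1,\dots,A$, so it is zero.

Define $A'$ and $Z'$ in the same way after a generic rotation of the modes $0$ and $1$. The state $\Omega'$ with $A'=0$ has $\hat\jmath=0$ and a nonzero component on each eigenspace of $A$. An eigenvector of a Jacobi matrix has a nonzero first entry, so $\Omega'$ overlaps every joint eigenvector of $A$ and $Z$.

Both $A$ and $Z$ change the eigenvalue of $A'$ by at most one. The polynomials of degree at most $k$ in $A$ and $Z$ therefore send $\Omega'$ into the subspace $A'\leqslant k$, and they fill it by a dimension count. The same is true with the two pairs exchanged. The overlap matrix of the two joint eigenbases thus satisfies \eqref{dual}, with the two joint spectra as grids and the eigenvalues of $A$ and $A'$ as levels.

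On the line $A=N$, the weight is proportional to the spectral measure of an arbitrary Jacobi matrix of size $N+1$. Every distribution on $N+1$ real points arises in this way. Without the lattice hypothesis, no list of weights like \eqref{classical} can exist.

\section{Conclusion}
On the integer lattice, and for supports that lie on no cubic, polynomial duality alone forces the weight to be a product of those attached to $SO(d+1)$, $SO(d,1)$ and $E(d)$. It also determines the matrix up to an intertwiner. On the simplex, it recovers a rotation of oscillator states and leaves exactly the freedom $T_1,\dots,T_N$. The additional solutions are orthogonal and dual polynomials that do not obey nearest-neighbour recurrence relations.

For finite supports, the criterion \eqref{pearson} is necessary and sufficient without further hypothesis. For infinite supports that lie on a cubic, only its necessity has been proved here.

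\appendix
\section{Background results}
\subsection*{Krawtchouk, Meixner and Charlier matrices}
Each block of \eqref{classical} is the weight of a matrix with the duality property.

For a multinomial block, this is the matrix $\cU(R)$ of Section 2.1.

For a negative multinomial block, the weight is $w(x)=(1-|c|)^{\beta}(\beta)_{|x|}c^x/x!$ on $\mathbb N_0^d$, with $\beta>0$, $c_i>0$ and $|c|<1$. The multivariate Meixner polynomials \cite{IlievM,Meixner} are real functions $Q(x,n)$ of degree $|n|$ in $x$ and degree $|x|$ in $n$, with $Q(x,0)=Q(0,n)=1$. They satisfy
\[
\sum_xw(x)\,Q(x,n)\,Q(x,m)=\delta_{nm}\,\frac{\wt w(0)}{\wt w(n)},
\]
where $\wt w$ is negative multinomial with the same $\beta$ and $|c|$. They also satisfy the relation with the roles of $x$ and $n$ exchanged. The required matrix is $\sqrt{w(x)\wt w(n)/w(0)}\,Q(x,n)$. For integer $\beta$, it consists of matrix elements of $SO(d,1)$ on oscillator states \cite{Meixner}.

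For a Poisson block, the same formulas hold with $\wt w=w$ and $Q(x,n)=\prod_iC_{n_i}(x_i;c_i)$, where $C_n(x;c)=C_x(n;c)$ are the Charlier polynomials. These give matrix elements of $E(d)$ \cite{Charlier}.

Tensor products preserve unitarity and the degree bounds. By Section 2.3, they preserve the duality property.

\subsection*{Tridiagonal pairs of Krawtchouk type}
Let $A$ and $L$ be diagonalizable operators on a finite-dimensional complex space, with no common invariant subspace other than $0$ and the whole space. Suppose that both have the eigenvalues $j,j+1,\dots,j+\delta$. Suppose also that each maps the eigenspace of the other for $k$ into the sum of those for $k-1$, $k$ and $k+1$. Then $2A-2j-\delta$ and $2L-2j-\delta$ form a tridiagonal pair of Krawtchouk type. By \cite[Theorem 12.1]{ItoT}, there is an invertible $\Gamma$ such that $\Gamma A=L\Gamma$ and $\Gamma L=A\Gamma$. This result is used only in Section 3.5.

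\begin{thebibliography}{99}
\bibitem{AP} S.~A. Abramov and M.~Petkov\v{s}ek, On the structure of multivariate hypergeometric terms, \emph{Adv. Appl. Math.} \textbf{29} (2002) 386--411.
\bibitem{lambda} N.~Cramp\'e, L.~Frappat, J.~Gaboriaud, E.~Ragoucy, L.~Vinet and M.~Zaimi, $\lambda$-Griffiths polynomials: bispectrality and biorthogonality, arXiv:2311.03256.
\bibitem{CZ} N.~Cramp\'e and M.~Zaimi, Factorized $A_2$-Leonard pair, arXiv:2312.08312.
\bibitem{DG} P.~Diaconis and R.~Griffiths, An introduction to multivariate Krawtchouk polynomials and their applications, \emph{J. Statist. Plann. Inference} \textbf{154} (2014) 39--53.
\bibitem{Eagleson} G.~K. Eagleson, A duality relation for discrete orthogonal systems, \emph{Studia Sci. Math. Hungar.} \textbf{3} (1968) 127--136.
\bibitem{GMS} A.~G. Garc\'ia, F.~Marcell\'an and L.~Salto, A distributional study of discrete classical orthogonal polynomials, \emph{J. Comput. Appl. Math.} \textbf{57} (1995) 147--162.
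\bibitem{Meixner} V.~X. Genest, H.~Miki, L.~Vinet and A.~Zhedanov, The multivariate Meixner polynomials as matrix elements of $SO(d,1)$ representations on oscillator states, \emph{J. Phys. A} \textbf{47} (2014), arXiv:1310.6953.
\bibitem{Charlier} V.~X. Genest, H.~Miki, L.~Vinet and A.~Zhedanov, The multivariate Charlier polynomials as matrix elements of the Euclidean group representation on oscillator states, \emph{J. Phys. A} \textbf{47} (2014), arXiv:1401.7901.
\bibitem{GVZ} V.~X. Genest, L.~Vinet and A.~Zhedanov, The multivariate Krawtchouk polynomials as matrix elements of the rotation group representations on oscillator states, \emph{J. Phys. A} \textbf{46} (2013), arXiv:1306.4256.
\bibitem{Griffiths} R.~C. Griffiths, Orthogonal polynomials on the multinomial distribution, \emph{Austral. J. Statist.} \textbf{13} (1971) 27--35.
\bibitem{Iliev} P.~Iliev, A Lie-theoretic interpretation of multivariate hypergeometric polynomials, \emph{Compos. Math.} \textbf{148} (2012), arXiv:1101.1683.
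\bibitem{IlievM} P.~Iliev, Meixner polynomials in several variables satisfying bispectral difference equations, \emph{Adv. Appl. Math.} \textbf{49} (2012), arXiv:1112.5589.
\bibitem{IT} P.~Iliev and P.~Terwilliger, The Rahman polynomials and the Lie algebra $\mathfrak{sl}_3(\mathbb C)$, \emph{Trans. Amer. Math. Soc.} \textbf{364} (2012) 4225--4238.
\bibitem{IX} P.~Iliev and Y.~Xu, Discrete orthogonal polynomials and difference equations of several variables, \emph{Adv. Math.} \textbf{212} (2007), arXiv:math/0508039.
\bibitem{ITT} T.~Ito, K.~Tanabe and P.~Terwilliger, Some algebra related to $P$- and $Q$-polynomial association schemes, in \emph{Codes and Association Schemes}, Amer. Math. Soc. (2001) 167--192.
\bibitem{ItoT} T.~Ito and P.~Terwilliger, Tridiagonal pairs of Krawtchouk type, \emph{Linear Algebra Appl.} \textbf{427} (2007), arXiv:0706.1065.
\bibitem{Leonard} D.~A. Leonard, Orthogonal polynomials, duality and association schemes, \emph{SIAM J. Math. Anal.} \textbf{13} (1982) 656--663.
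\bibitem{MT} H.~Mizukawa and H.~Tanaka, $(n+1,m+1)$-hypergeometric functions associated to character algebras, \emph{Proc. Amer. Math. Soc.} \textbf{132} (2004) 2613--2618.
\end{thebibliography}
\end{document}
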